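\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Liouville theorems and universal estimates for indefinite equations of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the indefinite equation
\[
(-\Delta)^s u=x_1u^p\qquad\text{in }\R^n
\]
has no nontrivial nonnegative solution, for every real $s>0$, every $n\ge1$ and every $p\ge1$. For integer $s$ no condition at infinity is imposed, and the range of $p$ is optimal. This removes the boundedness hypothesis from a recent theorem of Wei, Xu and Yang. For noninteger $s$ we assume at infinity only the integrability needed to define the operator. When $p>1$, the result follows from a local one: nonnegative solutions of $(-\Delta)^su=K(x)u^p$ obey a universal bound near each nondegenerate zero of $K$, even if $p$ is critical or supercritical. The proof combines integral estimates across the zero set of $K$ with a localized moving-plane argument that needs neither boundary conditions nor the super-polyharmonic property.
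\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}\label{eq:main}
(-\Delta)^s u=|x_1|^{a-1}x_1\,u^p\qquad\text{in }\R^n,
\end{equation}
where $n\ge1$ is an integer, $s,a,p$ are positive real numbers, and $x=(x_1,x')$. The model case is $a=1$. It describes the equation
\begin{equation}\label{eq:K}
(-\Delta)^su=K(x)u^p\qquad\text{in }\Omega\subset\R^n
\end{equation}
at small scales around a point where $K=0$ and $\nabla K\ne0$. Nonexistence for \eqref{eq:main} is therefore closely tied to a priori bounds for \eqref{eq:K}.

By a \emph{solution} of \eqref{eq:K}, with $\Omega$ open and $K$ continuous, we mean a function $u\ge0$ of class $C^1$ in $\Omega$ such that
\[
\int u\,(-\Delta)^s\varphi=\int Ku^p\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
If $s\notin\N$, it is understood that $u$ is defined and nonnegative on all of $\R^n$ and that $\int_{\R^n}u(1+|x|)^{-n-2s}\,dx<\infty$, so that the left-hand side makes sense. For $s=m\in\N$, every nonnegative $C^{2m}$ solution is a solution in this sense. If $s>1/2$, or if $K$ is locally Lipschitz and $p\geq1$, the Schauder estimates for Riesz potentials show that locally bounded distributional solutions are automatically $C^1$.

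We recall what is known for $a=1$. For $s=1$, nonexistence was proved by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCDN} for $1<p<(n+2)/(n-1)$, by Lin \cite{Lin} for $p=(n+2)/(n-2)$, and by Zhu \cite{Zhu} for $p=(n+4)/(n-2)$. Bounded solutions were excluded for all $p>1$ by Du and Li \cite{DuLi} and by Pol\'a\v{c}ik and Quittner \cite{PQ}. Still for $s=1$, Chen and Li \cite{CL1,CL2} used moving planes to bound solutions of \eqref{eq:K} directly near the zero set of $K$; see also \cite{Lin}. In the fractional case, bounded solutions were excluded by Chen and Zhu \cite{ChenZhu} for $1/2\le s<1$, and by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and Chen, Li and Zhu \cite{CLZ} for $0<s<1$. The papers \cite{DuLi,PQ,BDGQ,CLZ} also allow more general weights and nonlinearities.

The work closest to ours is that of Wei, Xu and Yang \cite{WXY}. They proved that \emph{bounded} nonnegative solutions of $(-\Delta)^mu=x_1u^p$ vanish for all integers $m\ge2$ and all $p>1$. Boundedness enters their proof through the maximum principle in slabs, the super-polyharmonic property in $\{x_1>0\}$, and the derivative estimates that keep the planes moving. We show that this hypothesis can be dropped, and that the order need not be an integer.

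\begin{theorem}\label{thm:main}
Let $n\ge1$, $s>0$, $a>0$ and $p\ge1$. If $u$ is a solution of \eqref{eq:main}, then $u\equiv0$.
\end{theorem}

For $s=m\in\N$ the range of $p$ is optimal. Indeed, if $0<p<1$, then
\[
u=c\,\bigl((-1)^mx_1\bigr)_+^{\,b},\qquad b=\frac{2m+a}{1-p},\qquad c^{p-1}=b(b-1)\cdots(b-2m+1),
\]
is a nontrivial $C^{2m}$ solution. For $p>1$, Theorem~\ref{thm:main} is the limit $R\to\infty$ of the following local estimate.

\begin{theorem}\label{thm:local}
Let $n\ge1$, $s>0$, $a>0$ and $p>1$. There are positive constants $\eps_0,\delta_0,C_0$, depending only on $n,s,a,p$, with the following property. Let $\phi\in C^1(B_R)$ satisfy $\phi(0)=0$ and $|\nabla\phi-e_1|\le\eps_0$. Then every solution of
\begin{equation}\label{eq:phi}
(-\Delta)^su=|\phi|^{a-1}\phi\,u^p
\end{equation}
in $B_R$ satisfies
\[
u\le C_0R^{-\frac{2s+a}{p-1}}\qquad\text{in }B_{\delta_0R}.
\]
\end{theorem}

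There is no upper restriction on $p$ here. In the nonlocal case the constant does not depend on the values of $u$ outside $B_R$.

\begin{corollary}\label{cor:K}
Let $n\ge1$, $s>0$ and $p>1$. Suppose that $K\in C^1(\Omega)$ changes sign, has a zero, and satisfies $\nabla K\ne0$ on $\{K=0\}$. Then every compact subset of $\{K\le0\}$ has a neighborhood on which the solutions of \eqref{eq:K} are bounded by a constant independent of the solution.
\end{corollary}

By stereographic projection, the case $p=(n+2s)/(n-2s)$ applies to the problem of prescribing a sign-changing $Q$-curvature of any order $2s\in(0,n)$ on the round sphere. It excludes blow-up near the set where the prescribed function is nonpositive. For $s=1$ this is the estimate of Chen and Li, and the main novelty of our results lies in the case $s\ne1$.

Our proof follows the outline of \cite{CL1,CL2}, which in turn goes back to the boundary estimates of de Figueiredo, Lions and Nussbaum \cite{dFLN}. A Kelvin transform makes $\{\phi>0\}$ convex. Moving planes then give approximate monotonicity in a cone of directions, and this converts an integral bound into a pointwise one. Two ingredients of that outline rest on the second-order maximum principle and have to be replaced.

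First, there is no Harnack inequality with which to control $u$ near $\{\phi=0\}$. We use instead scale-invariant bounds for averages of $u$ over balls centered on this set, obtained by the test-function method (see \cite{MP}). For integer $s$ we use test functions that vanish on a hyperplane. The deviation of $\{\phi=0\}$ from the hyperplane is handled by a doubling argument in the spirit of \cite{PQS}.

Second, the integral form of the moving-plane method \cite{CLO} needs a nonnegative coefficient at the reflected points, and this fails beyond the rim of the cap that a plane cuts from $\{\phi\ge0\}$. We therefore use a local integral representation, as in \cite{JX,JY}, on balls that are much larger than the thickness of the cap but stay away from its rim. The remainder is kept as an additive error in the reflection inequality, and is allowed to blow up at the rim. Because the coefficient increases strictly under reflection, the size $S$ of the error obeys an inequality $S\le C(1+\theta S^p)$ with $\theta$ small. A continuity argument then bounds $S$.

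Section~\ref{sec:prelim} contains the representation formula, the integral estimates and the Kelvin transform. Section~\ref{sec:proof} contains the moving-plane argument and the proofs of the results above.

\section{Local Representation and Integral Estimates}\label{sec:prelim}

Write $L=(-\Delta)^s$ and $[t]^a=|t|^{a-1}t$. Except in the proof of Theorem~\ref{thm:main}, we assume $p>1$ and set
\[
\alpha=\frac{2s+a}{p-1}.
\]
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,s,a,p$.

A solution remains a solution when it is regarded as a function of additional variables. For $s\notin\N$ this follows from the identity $\int(-\Delta_{x,t})^s\varphi\,dt=(-\Delta_x)^s\int\varphi\,dt$, which is immediate from the Fourier transform; the integrability condition is also preserved. We may therefore assume throughout that
\[
n\ge2,\qquad n>2s.
\]
Then $L$ has the positive fundamental solution $G(x)=c_{n,s}|x|^{2s-n}$. Recall also that, for compactly supported $\varphi$,
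\begin{equation}\label{eq:tail}
L\varphi(x)=\gamma\int\frac{\varphi(y)}{|x-y|^{n+2s}}\,dy\qquad(x\notin\operatorname{supp}\varphi).
\end{equation}
Here $\gamma=0$ if $s\in\N$. Otherwise $\gamma=4^s\pi^{-n/2}\Gamma(\frac n2+s)/\Gamma(-s)$, which has the sign of
\[
\sigma:=(-1)^{\lceil s\rceil}.
\]

We call a $C^1$ function $\phi$ on $B_R$ \emph{$\eps$-flat} if $\phi(0)=0$ and $|\nabla\phi-e_1|\le\eps$. For $\eps\le1/2$ this implies
\begin{equation}\label{eq:flat}
\tfrac12\le\partial_1\phi\le\tfrac32,\qquad |\phi(x)-(x_1-z_1)|\le\eps|x-z|\quad\text{whenever }\phi(z)=0.
\end{equation}
Equation \eqref{eq:phi} is invariant under the rescaling
\[
u_{z,r}(x)=r^\alpha u(z+rx),\qquad \phi_{z,r}(x)=r^{-1}\phi(z+rx),
\]
which preserves $\eps$-flatness when $\phi(z)=0$.

Let $\omega$ be the indicator function of $B_1$ if $s\in\N$, and let $\omega(y)=(1+|y|)^{-n-2s}$ otherwise. We measure $u$ by the averages
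\[
A_u(z,r)=r^{-n}\int u(y)\,\omega\Bigl(\frac{y-z}{r}\Bigr)\,dy .
\]
They satisfy $A_{u_{z,r}}(0,t)=r^\alpha A_u(z,rt)$ and
\begin{equation}\label{eq:compare}
A_u(z,r)\le CA_u(\hat z,2r)\qquad\text{if }|z-\hat z|\le r.
\end{equation}
We say that a solution of \eqref{eq:phi} satisfies $(H_\Lambda)$ in $B_R$ if
\[
A_u(z,r)\le\Lambda r^{-\alpha}\qquad\text{whenever }\phi(z)=0\text{ and }B_{4r}(z)\subset B_R .
\]
This condition is invariant under rotations and under the rescaling above.

We begin with a standard local representation. Fix a radial function $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.

\begin{lemma}[Local representation]\label{lem:rep}
Let $u$ solve \eqref{eq:K}, let $\overline{B_r(z)}\subset\Omega$, and put $f=Ku^p$. Then, for $x\in B_{r/4}(z)$,
\[
u(x)=\int G(x-y)\,\eta\Bigl(\frac{y-z}r\Bigr)f(y)\,dy+h(x),
\qquad |h(x)|+r|\nabla h(x)|\le CA_u(z,r).
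\]
\end{lemma}

\begin{proof}
We may assume $z=0$ and $r=1$. For $|x|<1/4$, the function $(1-\eta(y))G(x-y)$ is smooth, and each of its derivatives in $(x,y)$ is bounded. Hence
\[
T(x,y):=L_y\bigl[(1-\eta(y))G(x-y)\bigr]
\]
and $\nabla_xT$ are bounded, and $L[\eta\,G(x-\cdot)]=\delta_x-T(x,\cdot)$. For $y\notin\operatorname{supp}\eta$, formula \eqref{eq:tail} gives
\[
T(x,y)=-\gamma\int\eta(x+\xi)G(\xi)\,|y-x-\xi|^{-n-2s}\,d\xi .
\]
Thus $|T|+|\nabla_xT|\le C\omega(y)$ for all $y$.

For $g\in C_c^\infty(B_{1/4})$, test the equation with $\varphi=\eta\,(G*g)$. Since $L\varphi=g-\int g(x)T(x,\cdot)\,dx$ and $g$ is arbitrary, we obtain the formula with $h(x)=\int T(x,y)u(y)\,dy$.
\end{proof}

For noninteger $s$, the nonlocal tail of a single test function yields $(H_\Lambda)$.

\begin{lemma}\label{lem:nonint}
Let $s\notin\N$ and let $\phi$ be $\frac18$-flat in $B_1$. Then every solution of \eqref{eq:phi} in $B_1$ satisfies $A_u(0,1)\le C$. Consequently, $(H_\Lambda)$ holds in $B_1$ with $\Lambda$ depending only on $n,s,a,p$.
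\end{lemma}

\begin{proof}
Let $B=B_{1/8}(-\sigma e_1/2)$, and fix a smooth $\varphi\ge0$ with $\{\varphi>0\}=B$. By \eqref{eq:tail}, $\sigma L\varphi\ge c\,\omega$ outside $\overline B$. By continuity, the same holds with a smaller $c$ outside a compact subset of $B$. On that subset $\varphi$ is bounded away from zero, so
\begin{equation}\label{eq:test-nonint}
\sigma L\varphi\ge c\,\omega-C\varphi\qquad\text{in }\R^n.
\end{equation}
By \eqref{eq:flat}, $\sigma\phi\le-1/4$ in $B$. Testing the equation with $\varphi$ gives
\[
c\int u\,\omega\le\int\bigl(Cu+\sigma[\phi]^au^p\bigr)\varphi\le\int\bigl(Cu-4^{-a}u^p\bigr)\varphi\le C,
\]
because $p>1$. The last assertion follows by applying this bound to $u_{z,r}$.
\end{proof}

For integer $s$ we obtain a bound with an error term that comes from a thin strip.

\begin{lemma}\label{lem:int}
Let $s=m\in\N$, let $0<\eps\le1/8$, and let $\phi$ be $\eps$-flat in $B_2$. There is $C_1\ge1$, depending only on $n,m,a,p$, such that every solution of \eqref{eq:phi} in $B_2$ satisfies
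\[
A_u(0,\tfrac12)\le C_1(1+\Theta),\qquad\text{where}\quad
\Theta=\eps^{1+a}\sup_{B_1\cap\{|x_1|\le2\eps\}}u^p .
\]
\end{lemma}

\begin{proof}
Let $\zeta=(1-|x|^2)_+$ and fix an integer $k\ge2m+2m(1+a)/(p-1)$. The functions $x_1\zeta^k$ and $x_1^{2m}\zeta^k$ belong to $C_c^{2m}(B_2)$, so they are admissible test functions by approximation. Put
\[
I=\int_{B_1}|x_1|^{1+a}u^p\zeta^k,\qquad J=\int_{B_1}u\,\zeta^k,\qquad E=\int_{B_1}|x_1|\,u\,\zeta^{k-2m}.
\]
In $B_1$ we have $|\phi-x_1|\le\eps$. Thus $\frac12\le\phi/x_1\le\frac32$ where $|x_1|\ge2\eps$, and $|\phi|\le3\eps$ elsewhere. It follows that, in $B_1$,
\begin{equation}\label{eq:coefficient}
\begin{aligned}
x_1[\phi]^au^p&\ge2^{-a}|x_1|^{1+a}u^p-C\Theta,\\
|x_1||\phi|^au^p&\le2^a|x_1|^{1+a}u^p+C\Theta.
\end{aligned}
\end{equation}

In $B_1$, the function $\Delta^m(x_1\zeta^k)$ is $\zeta^{k-2m}$ times a polynomial that is odd in $x_1$. Hence $|\Delta^m(x_1\zeta^k)|\le C|x_1|\zeta^{k-2m}$. Testing with $x_1\zeta^k$ and using the first line of \eqref{eq:coefficient}, we find $I\le C(E+\Theta)$.

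By the Leibniz rule,
\[
\bigl|\Delta^m(x_1^{2m}\zeta^k)-(2m)!\,\zeta^k\bigr|\le C|x_1|\zeta^{k-2m}.
\]
Testing with $x_1^{2m}\zeta^k$, and using $x_1^{2m}\le|x_1|$ and the second line of \eqref{eq:coefficient}, we find $J\le C(I+E+\Theta)$. Altogether,
\begin{equation}\label{eq:IJ}
I+J\le C(E+\Theta).
\end{equation}

It remains to absorb $E$. For each $\theta\in(0,1)$ we claim that
\[
|x_1|\,u\,\zeta^{k-2m}\le\theta u\zeta^k+\theta|x_1|^{1+a}u^p\zeta^k+\theta^{-\frac{1+a}{p-1}}\qquad\text{in }B_1.
\]
If $|x_1|\le\theta\zeta^{2m}$, the first term on the right suffices. If $\theta|x_1|^a\zeta^{2m}u^{p-1}\ge1$, the second suffices. In the remaining case $u^{p-1}\le(\theta\zeta^{2m})^{-1-a}$, and the third suffices by the choice of $k$. Thus $E\le\theta(I+J)+C_\theta$. Taking $\theta$ small in \eqref{eq:IJ} gives $J\le C(1+\Theta)$, which proves the lemma.
\end{proof}

We next bend the zero set of $\phi$. Let
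\[
\Phi(y)=\frac{y-|y|^2e_1}{|y-e_1|^2}.
\]
This is the inversion in the unit sphere centered at $e_1$, followed by the reflection $x_1\mapsto-x_1$. It satisfies $\Phi(0)=0$ and $D\Phi(0)=\mathrm{Id}$. For $\delta>0$ and $\nu=\bigl(p(n-2s)-n-2s\bigr)/a$, define
\begin{equation}\label{eq:kelvin}
v(y)=\delta^\alpha|\delta y-e_1|^{2s-n}u(\Phi(\delta y)),\qquad
\psi(y)=\delta^{-1}|\delta y-e_1|^{\nu}\phi(\Phi(\delta y)).
\end{equation}

\begin{lemma}[Kelvin transform]\label{lem:kelvin}
There are $\delta_*>0$ and $C_*\ge1$, depending only on $n,s,a,p$, with the following property. Let $0<\delta\le\delta_*$, let $\phi$ be $\frac{\delta}{24}$-flat in $B_1$, and let $u$ be a solution of \eqref{eq:phi} satisfying $(H_\Lambda)$ in $B_1$, where $\Lambda\ge1$. Then:
\begin{itemize}
\item[(i)] $\psi$ is $C_*\delta$-flat in $B_1$, and $v$ solves $Lv=[\psi]^av^p$ in $B_1$;
\item[(ii)] $v$ satisfies $(H_{C_*\Lambda})$ in $B_1$;
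\item[(iii)] for every unit vector $e$ with $|e-e_1|\le\delta/24$,
\[
\{y\in B_1:\ \psi(y)\ge0,\ y\cdot e\le\delta/40\}\subset B_{1/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $x^*=x/|x|^2$ and $\varphi^*(x)=|x|^{2s-n}\varphi(x^*)$. For $\varphi\in C_c^\infty(\R^n\setminus\{0\})$, the identities $\varphi=G*L\varphi$ and $|x^*-y^*|=|x-y|/(|x||y|)$ give the usual covariance formula
\[
L\varphi^*(x)=|x|^{-n-2s}(L\varphi)(x^*).
\]
A change of variables then gives $\int u^*L\varphi=\int uL\varphi^*$. Hence $Lu=f$ implies $Lu^*=|x|^{-n-2s}f(x^*)$ away from the origin. When $s\notin\N$, the same change of variables shows that the integrability condition passes from $u$ to $u^*$. Composing with a translation, a reflection and a rescaling, we obtain the equation for $v$. The flatness of $\psi$ follows by differentiating \eqref{eq:kelvin}, since $D\Phi(\delta y)=\mathrm{Id}+O(\delta)$ in $B_1$.

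(ii) For $s\notin\N$, apply Lemma~\ref{lem:nonint} to $v$. For $s\in\N$, let $\psi(z)=0$ and $B_{4r}(z)\subset B_1$. Then $\hat z=\Phi(\delta z)$ is a zero of $\phi$. If $\delta_*$ is small, the map $y\mapsto\Phi(\delta y)$ sends $B_r(z)$ into $B_{2\delta r}(\hat z)$ with Jacobian comparable to $\delta^n$, and $B_{8\delta r}(\hat z)\subset B_1$. Therefore
\[
A_v(z,r)\le C\delta^\alpha A_u(\hat z,2\delta r)\le C\Lambda r^{-\alpha}.
\]

(iii) If $\psi(y)\ge0$, then \eqref{eq:flat} gives $\Phi_1(\delta y)\ge-\frac\delta{24}|\Phi(\delta y)|$. Multiplying by $\delta^{-1}|\delta y-e_1|^2$, we obtain $y_1\ge\delta|y|^2-\frac{\delta}{12}|y|$. Hence
\[
y\cdot e\ge\delta|y|\bigl(|y|-\tfrac18\bigr),
\]
which is at least $\delta/32$ when $|y|\ge1/4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}\label{sec:proof}

For $\lambda\in\R$, write
\[
x^\lambda=(2\lambda-x_1,x'),\qquad d_\lambda(x)=\lambda-x_1,
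\]
and let $G_\lambda(x,y)=G(x-y)-G(x^\lambda-y)$ for $x_1,y_1<\lambda$. Since $|x^\lambda-y|^2=|x-y|^2+4d_\lambda(x)d_\lambda(y)$, we have
\[
0<G_\lambda(x,y)\le C|x-y|^{2s-n}\min\Bigl\{1,\frac{d_\lambda(x)d_\lambda(y)}{|x-y|^2}\Bigr\}.
\]
Either $d_\lambda(y)\le2d_\lambda(x)$ or $d_\lambda(y)\le2|x-y|$. In both cases,
\begin{equation}\label{eq:kernel}
G_\lambda(x,y)\,d_\lambda(y)\le C\,d_\lambda(x)\,|x-y|^{2s-n}.
\end{equation}

The following elementary inequality is where the strict increase of the coefficient is used. Its right-hand side does not involve $X$ or $Y$, and this is why no bound on the solution is needed.

\begin{lemma}\label{lem:gain}
Let $0<b<b'\le8\tau$ and $0<d\le b'-b$. If $X,Y,\beta\ge0$ and $X-Y\le\beta d$, then
\[
b^aX^p-(b')^aY^p\le C\tau^{a+p-1}\beta^pd.
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is positive. Then
\[
Y<\Bigl(\frac b{b'}\Bigr)^{a/p}X\le\Bigl(1-\frac d{8\tau}\Bigr)^{a/p}X\le\Bigl(1-\frac{cd}\tau\Bigr)X,
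\qquad c=\tfrac18\min\Bigl\{1,\frac ap\Bigr\}.
\]
Thus $cdX/\tau\le X-Y\le\beta d$, that is, $X\le\beta\tau/c$. The left-hand side is therefore at most
\[
b^a(X^p-Y^p)\le(8\tau)^apX^{p-1}\beta d\le C\tau^{a+p-1}\beta^pd.\qedhere
\]
\end{proof}

We can now move the planes.

\begin{proposition}[Approximate reflection inequality]\label{prop:planes}
For every $\Lambda\ge1$ there are $\eps_1\in(0,\frac1{400}]$ and $M>0$, depending only on $n,s,a,p,\Lambda$, with the following property. Let $0<\ell\le\eps\le\eps_1$, let $\psi$ be $\eps$-flat in $B_1$, and suppose that
\begin{equation}\label{eq:cap}
\{x\in B_1:\ \psi(x)\ge0,\ x_1\le\ell\}\subset B_{1/4}.
\end{equation}
Let $v$ be a solution of $Lv=[\psi]^av^p$ satisfying $(H_\Lambda)$ in $B_1$. Then, whenever $\psi(x)\ge0$ and $x_1<\lambda\le\ell$,
\begin{equation}\label{eq:reflection}
v(x)-v(x^\lambda)\le M\,d_\lambda(x)\,r_\lambda(x)^{-\alpha-1},
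\qquad\text{where}\quad r_\lambda(x)=\frac{\psi(\lambda,x')}{40\eps}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The size of the error.}
By \eqref{eq:cap}, the set
\[
\mathcal D=\{(x,\lambda):\ x\in B_1,\ \psi(x)\ge0,\ x_1\le\lambda\le\ell\}
\]
is compact. For $(x,\lambda)\in\mathcal D$, put $z=(\lambda,x')$, $\tau=\psi(z)$ and $r=r_\lambda(x)$. Then $|z|\le\frac14+\ell$, and \eqref{eq:flat} gives $\frac12d_\lambda(x)\le\tau\le2\eps$. Hence
\begin{equation}\label{eq:geometry}
\tau=40\eps r,\qquad 0\le r\le\tfrac1{20},\qquad d_\lambda(x)\le2\tau\le\tfrac r5 .
\end{equation}
Define on $\mathcal D$ the continuous function
\[
Q(x,\lambda)=-2\,r_\lambda(x)^{\alpha+1}\int_0^1\partial_1v\bigl(x+t(x^\lambda-x)\bigr)\,dt .
\]
For $x_1<\lambda$ it equals $r_\lambda(x)^{\alpha+1}\bigl(v(x)-v(x^\lambda)\bigr)/d_\lambda(x)$. For $\lambda\le\ell$, let
\[
S(\lambda)=\sup\bigl(\{0\}\cup\{Q(x,\lambda):(x,\lambda)\in\mathcal D\}\bigr).
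\]
Our goal is to show that $S\le M$. Note that $S(\lambda)=0$ for $\lambda\le-1/4$.

We check that $S$ is continuous. It is upper semicontinuous because $\mathcal D$ is compact. For lower semicontinuity, suppose that $Q(x,\lambda)>0$, so that $\psi(\lambda,x')>0$. For $\mu\le\ell$ close to $\lambda$, the point $x_\mu=(\min\{x_1,\mu\},x')$ satisfies $(x_\mu,\mu)\in\mathcal D$, and $Q(x_\mu,\mu)\to Q(x,\lambda)$ as $\mu\to\lambda$.

\medskip
\noindent\textit{Step 2. Localization.}
Fix $(x,\lambda)\in\mathcal D$ with $x_1<\lambda$, and let $z,\tau,r$ be as above. Then $r>0$ and $x,x^\lambda\in B_{r/4}(z)$. By \eqref{eq:flat} and \eqref{eq:geometry}, $\psi$ has a zero $\hat z=z-te_1$ with $0\le t\le2\tau\le r/5$, and $B_{8r}(\hat z)\subset B_1$. So \eqref{eq:compare} and $(H_\Lambda)$ give
\[
A_v(z,r)\le C\Lambda r^{-\alpha}.
\]
Apply Lemma~\ref{lem:rep} in $B_r(z)$ at the points $x$ and $x^\lambda$, and subtract. The cutoff is symmetric about $\{y_1=\lambda\}$, so
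\begin{equation}\label{eq:difference}
v(x)-v(x^\lambda)\le\int_{\{y_1<\lambda\}}G_\lambda(x,y)\,\eta\Bigl(\frac{y-z}r\Bigr)F(y)\,dy+C\Lambda\,d_\lambda(x)\,r^{-\alpha-1},
\end{equation}
where
\[
F(y)=[\psi(y)]^av(y)^p-[\psi(y^\lambda)]^av(y^\lambda)^p .
\]

\medskip
\noindent\textit{Step 3. The source term.}
Let $y\in B_r(z)$ with $y_1<\lambda$. Since $|\nabla_{y'}\psi|\le\eps$, we have $|\psi(\lambda,y')-\tau|\le\eps r=\tau/40$. In particular,
\begin{equation}\label{eq:thickness}
\tfrac12\tau\le\psi(\lambda,y')\le2\tau,\qquad r_\lambda(y)\ge\tfrac12r,\qquad\psi(y^\lambda)>0 .
\end{equation}

\noindent\textit{Case 1: $\psi(y)\le0$.} Then $F(y)\le0$ by \eqref{eq:thickness}.

\smallskip
\noindent\textit{Case 2: $\psi(y)>0$.} Then $(y,\lambda)\in\mathcal D$, and the definition of $S$ gives
\[
v(y)-v(y^\lambda)\le\beta\,d_\lambda(y),\qquad\beta:=S(\lambda)(r/2)^{-\alpha-1}.
\]
By \eqref{eq:flat}, $d_\lambda(y)\le2\psi(\lambda,y')$ and
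\[
\psi(y)+d_\lambda(y)\le\psi(y^\lambda)\le\psi(\lambda,y')+\tfrac32d_\lambda(y)\le8\tau .
\]
Thus Lemma~\ref{lem:gain} applies with $b=\psi(y)$, $b'=\psi(y^\lambda)$ and $d=d_\lambda(y)$.

In both cases we obtain
\begin{equation}\label{eq:source}
F(y)\le C\tau^{a+p-1}\beta^p\,d_\lambda(y).
\end{equation}

\medskip
\noindent\textit{Step 4. Closing the estimate.}
By \eqref{eq:source} and \eqref{eq:kernel}, the integral in \eqref{eq:difference} is at most
\[
C\,d_\lambda(x)\,r^{2s}\tau^{a+p-1}\beta^p
\le C\,d_\lambda(x)\,\eps^{a+p-1}S(\lambda)^p\,r^{-\alpha-1}.
\]
Here we used $\tau=40\eps r$ and $2s+a+p-1=(\alpha+1)(p-1)$. Hence
\[
Q(x,\lambda)\le\bar C\bigl(\Lambda+\eps^{a+p-1}S(\lambda)^p\bigr),
\]
where $\bar C$ depends only on $n,s,a,p$. This inequality extends to $x_1=\lambda$: by continuity if $\psi(x)>0$, and because $Q(x,\lambda)=0$ if $\psi(x)=0$. Therefore
\begin{equation}\label{eq:closing}
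S(\lambda)\le\bar C\bigl(\Lambda+\eps^{a+p-1}S(\lambda)^p\bigr)\qquad(\lambda\le\ell).
\end{equation}
Set $M=2\bar C\Lambda$, and choose $\eps_1\le1/400$ with $\eps_1^{a+p-1}M^p<\Lambda$. Then \eqref{eq:closing} shows that $S$ never takes the value $M$. Since $S$ is continuous and vanishes for $\lambda\le-1/4$, we conclude that $S<M$. This proves \eqref{eq:reflection}.
\end{proof}

Applying this inequality in a cone of directions turns $(H_\Lambda)$ into a pointwise bound.

\begin{proposition}\label{prop:pointwise}
For every $\Lambda\ge1$ there are positive constants $\eps_2,\delta_2,C_2$, depending only on $n,s,a,p,\Lambda$, such that the following holds. If $\phi$ is $\eps_2$-flat in $B_1$ and $u$ is a solution of \eqref{eq:phi} satisfying $(H_\Lambda)$ in $B_1$, then $u\le C_2$ in $B_{\delta_2}$.
\end{proposition}

\begin{proof}
In this proof constants may also depend on $\Lambda$. Let $\eps_1$ and $M$ be given by Proposition~\ref{prop:planes} with $C_*\Lambda$ in place of $\Lambda$. Fix $\delta\le\delta_*$ such that $\eps:=(C_*+1)\delta\le\eps_1$, and put
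\[
\eps_2=\delta/24,\qquad\ell=\delta/40 .
\]
Define $v$ and $\psi$ by \eqref{eq:kelvin}. Let $e$ be a unit vector with $|e-e_1|\le\eps_2$. By Lemma~\ref{lem:kelvin}, $|\nabla\psi-e|\le\eps$, and all the hypotheses of Proposition~\ref{prop:planes} hold after a rotation that takes $e$ to $e_1$.

Let $x\in B_{\ell/8}$ with $\psi(x)\ge0$, and let $\ell/2\le t\le\ell$. We reflect across the plane $\{y\cdot e=\lambda\}$, where $\lambda=x\cdot e+t/2\le\ell$. The image of $x$ is $x+te$, and
\[
r_\lambda(x)=\frac{\psi(x+te/2)}{40\eps}\ge\frac{\ell}{320\eps}.
\]
Thus \eqref{eq:reflection} gives
\[
v(x)\le v(x+te)+C .
\]
As $t$ and $e$ vary, the points $x+te$ fill a subset of $B_{1/4}$ whose measure is a fixed positive number. Averaging over this set and using Lemma~\ref{lem:kelvin}(ii), we obtain
\[
v(x)\le CA_v(0,\tfrac14)+C\le C .
\]

It follows that $[\psi]^av^p\le C$ throughout $B_{\ell/8}$, since this function is nonpositive where $\psi<0$. Because $G>0$ and $A_v(0,\ell/8)\le C$, Lemma~\ref{lem:rep} now gives $v\le C$ in $B_{\ell/32}$. Finally, $\Phi$ is a diffeomorphism near the origin, so \eqref{eq:kelvin} yields the bound for $u$ in a fixed ball $B_{\delta_2}$.
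\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By scaling we may take $R=1$. If $s\notin\N$, the theorem follows at once from Lemma~\ref{lem:nonint} and Proposition~\ref{prop:pointwise}. Assume that $s\in\N$.

\medskip
\noindent\textit{Step 1. Choice of constants.}
Let $\Lambda=2C_1$, with $C_1$ from Lemma~\ref{lem:int}, and let $\eps_2,\delta_2,C_2$ be the corresponding constants of Proposition~\ref{prop:pointwise}. Choose $N\ge1$, and then $\eps_0\in(0,\eps_2]$, such that
\begin{equation}\label{eq:constants}
\delta_2N\ge2,\qquad C_2N^{-\alpha}\le2^{-\alpha},\qquad 12N\eps_0<1,\qquad\eps_0^{1+a}(2N)^{\alpha p}\le1 .
\end{equation}
For $z\in B_{1/2}$ let $\varrho(z)$ be the largest $r\in(0,\frac14]$ such that $u\le r^{-\alpha}$ in $B_r(z)$. Since $u$ is bounded in $B_{3/4}$, the number
\[
\mu=\sup\Bigl\{\frac{\frac12-|z|}{\varrho(z)}:\ z\in B_{1/2},\ \phi(z)=0\Bigr\}
\]
is finite. It suffices to prove that $\mu<8N$. Indeed, this gives $\varrho(0)>1/(16N)$, which is the theorem with $\delta_0=1/(16N)$ and $C_0=(16N)^\alpha$.

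\medskip
\noindent\textit{Step 2. Doubling.}
Suppose that $\mu\ge8N$. Choose a zero $z$ of $\phi$ such that $D=\frac12-|z|>0$ and $\varrho=\varrho(z)$ satisfy $D/\varrho\ge\mu/2$. Then $\varrho\le1/8$ and $2N\varrho\le D/2$. Every zero $\hat z\in B_{D/2}(z)$ satisfies
\[
\varrho(\hat z)\ge\frac{D}{2\mu}\ge\frac\varrho4 .
\]
Let $U=u_{z,\varrho}$ and $\tilde\phi=\phi_{z,\varrho}$. Then $U$ solves \eqref{eq:phi} in $B_{2N}$ with the $\eps_0$-flat function $\tilde\phi$, and
\begin{equation}\label{eq:strip}
U\le4^\alpha\quad\text{in }B_{1/4}(\xi)\qquad\text{for every zero }\xi\in B_{2N}\text{ of }\tilde\phi .
\end{equation}

\medskip
\noindent\textit{Step 3. $U$ satisfies $(H_\Lambda)$ in $B_N$.}
Let $\tilde\phi(\xi)=0$ and $B_{4r}(\xi)\subset B_N$, so that $r\le N/4$. If $x\in B_{2r}(\xi)$ and $|x_1-\xi_1|\le4\eps_0r$, then $|\tilde\phi(x)|\le6\eps_0r$ by \eqref{eq:flat}. Hence $\tilde\phi$ has a zero at distance at most $12\eps_0r\le3\eps_0N<1/4$ from $x$, and \eqref{eq:strip} gives $U(x)\le4^\alpha$.

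The function $U_{\xi,2r}$ is thus a solution in $B_2$, and it is bounded by $(2N)^\alpha$ on $B_1\cap\{|x_1|\le2\eps_0\}$. Lemma~\ref{lem:int} and \eqref{eq:constants} give
\[
(2r)^\alpha A_U(\xi,r)\le C_1\bigl(1+\eps_0^{1+a}(2N)^{\alpha p}\bigr)\le\Lambda,
\]
as claimed.

\medskip
\noindent\textit{Step 4. Conclusion.}
Proposition~\ref{prop:pointwise}, applied to $U_{0,N}$, gives $U\le C_2N^{-\alpha}$ in $B_{\delta_2N}$. By \eqref{eq:constants}, $U\le2^{-\alpha}$ in $B_2$. In other words,
\[
u\le(2\varrho)^{-\alpha}\qquad\text{in }B_{2\varrho}(z).
\]
Since $2\varrho\le1/4$, this contradicts the maximality of $\varrho=\varrho(z)$. Hence $\mu<8N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p>1$, apply Theorem~\ref{thm:local} with $\phi=x_1$ and let $R\to\infty$. It remains to treat $p=1$. Put $z=-\sigma te_1$, with $t>0$ to be chosen large.

Suppose first that $s\notin\N$. Inequality \eqref{eq:test-nonint} does not involve $p$. Testing \eqref{eq:main} with $\varphi(\cdot-z)$, where $\varphi$ is as in that inequality, gives
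\[
c\int u\,\omega(\cdot-z)\le\int\bigl(C+\sigma[x_1]^a\bigr)u\,\varphi(\cdot-z).
\]
The right-hand side is nonpositive for large $t$. Since $\omega>0$, we get $u\equiv0$.

Now let $s=m\in\N$ and $\zeta=(1-|x|^2)_+$. In $B_1$ we have $\Delta^m\zeta^{2m+1}=\zeta P(|x|^2)$, where $P$ is a polynomial with $P(1)=4^m(2m+1)!>0$. Hence the quotient $q=\zeta^{-2m-1}\Delta^m\zeta^{2m+1}$ is bounded below in $B_1$ and tends to $+\infty$ at $\partial B_1$. Testing \eqref{eq:main} with $\zeta((x-z)/R)^{2m+1}$ gives
\begin{equation}\label{eq:linear}
\int_{B_R(z)}\Bigl(R^{-2m}q\Bigl(\frac{x-z}R\Bigr)-\sigma[x_1]^a\Bigr)\,\zeta\Bigl(\frac{x-z}R\Bigr)^{2m+1}u\,dx=0 .
\end{equation}
For $R=1$ and a fixed large $t$, the first factor is positive, so $u=0$ in $B_1(z)$. If $u\not\equiv0$, there is a largest ball $B_{R_*}(z)$ on which $u$ vanishes. For $R$ slightly larger than $R_*$, the first factor in \eqref{eq:linear} is positive in $B_R(z)\setminus B_{R_*}(z)$. Thus $u=0$ in $B_R(z)$, which contradicts the choice of $R_*$.
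\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
By compactness, it suffices to bound $u$ near each point $x_0$ with $K(x_0)\le0$. Here constants may depend on $K$, $\Omega$ and $x_0$.

Suppose that $K(x_0)=0$. After a rigid motion and multiplication of $u$ by a constant, we may assume $x_0=0$ and $\nabla K(0)=e_1$. Then $K$ is $\eps_0$-flat in a small ball, and Theorem~\ref{thm:local} applies with $a=1$.

Suppose that $K(x_0)<0$. Choose $r,\kappa>0$ such that $B_{3r}(x_0)\subset\Omega$ and $K\le-\kappa$ there. Lemma~\ref{lem:rep} gives $u\le CA_u(x_0,r)$ in $B_{r/4}(x_0)$, so we need only bound this average. If $s\notin\N$, it is comparable to the average over a fixed small ball centered at a zero of $K$, which is bounded by Lemma~\ref{lem:nonint}. If $s=m\in\N$, test the equation with
\[
\varphi=\Bigl(1-\frac{|x-x_0|^2}{4r^2}\Bigr)_+^k,\qquad k\ge\frac{2mp}{p-1}.
\]
This gives $\kappa\int u^p\varphi\le C\int u\,\varphi^{1/p}$, and H\"older's inequality completes the proof.
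\end{proof}

\end{document}
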